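\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\An}[1]{\mathbb{A}^{#1}}
\newcommand{\Pn}[1]{\mathbb{P}^{#1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\spec}{\rightsquigarrow}

\begin{document}
\title[Complete differential varieties]{Short proofs of completeness (and incompleteness) for differential varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A projective variety defined by differential equations need not be complete. Simmons characterized the complete ones by a valuative criterion, applied it to several families, and found incomplete varieties of finite rank. We prove his criterion directly from the Noetherian property of the Kolchin topology. We then recover all of his examples, using ordinary valuation rings where he used elimination algorithms. One of the arguments shows that every projective differential variety of order at most one is complete. We close with a short verification of his counterexamples.
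\end{abstract}

\section{Introduction}

In algebraic geometry, eliminating projective variables from a closed condition leaves a closed condition. This is the completeness of projective varieties. It fails once the equations may involve derivatives, and one needs a way to recognize the cases in which it survives.

We work with $\delta$-rings, that is, commutative $\mathbb{Q}$-algebras with one derivation $\delta:x\mapsto x'$. Fix a differentially closed field $\cF$. Zero sets of $\delta$-polynomials over $\cF$ are the closed sets of the \emph{Kolchin topology} on $\An{m}$. In $\Pn{n}\times\An{m}$ a set is closed when it is closed in each standard affine chart; equivalently, it is defined by $\delta$-polynomials that are $\delta$-homogeneous in the projective variables. Closed sets are also called \emph{$\delta$-varieties}.

\begin{defn}
A $\delta$-variety $V\subseteq\Pn{n}$ is \emph{$\delta$-complete} if the projection $\pi:V\times\An{m}\to\An{m}$ is a closed map for every $m$.
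\end{defn}

\noindent Since closedness is local on the target, one gets the same notion by allowing all projective $\delta$-varieties as second factors.

\begin{question}
Which projective $\delta$-varieties are $\delta$-complete?
\end{question}

The main theorem of Simmons's paper \cite{Sim} answers this with the \emph{projective valuative criterion}, Theorem \ref{main} below. His proof passes through a model-theoretic test for positive quantifier elimination and the structure of maximal $\delta$-rings, from which he builds a formula witnessing incompleteness. The proof given here needs none of these. It rests on Zorn's lemma in one direction and on the descending chain condition for closed sets in the other.

We also simplify the applications. For the equation $xx''=x'$, the two elimination procedures of \cite{Sim} are replaced by a choice of valuation ring and one differential operator. The two first-order families of \cite{Sim} become special cases of a statement about all varieties of order at most one. Finally, incompleteness of $x''=x^n$ follows by specializing a single point.

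Section 2 reviews earlier work and lists the results we quote. Section 3 proves the criterion, and Sections 4 and 5 treat the examples and counterexamples.

\section{Further background}

Kolchin \cite{Kol74} showed that the constant points of projective space form a $\delta$-complete variety, while $\Pn{n}$ itself does not. Blum \cite{Blum} and Morrison \cite{Mor78,Mor79} studied the extension of differential homomorphisms. Pong \cite{Pong} combined their work with a theorem of van den Dries \cite{vdD} to obtain a valuative criterion for affine $\delta$-varieties, and proved completeness for the equations $x'=P(x)$. Freitag \cite{Fre} carried this over to several derivations. Simmons \cite{SimThesis,Sim} adapted Pong's proof to projective space and found the examples discussed here; see also \cite{FLS}. More recently, Li \cite{Li} has studied differential specializations by constructing valuations compatible with the derivations. The valuations we use need no such compatibility.

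Our conventions are those of \cite{Pong,Sim}. All $\delta$-rings below contain $\cF$, and all homomorphisms fix $\cF$ and commute with $\delta$. Points have coordinates in a large saturated differentially closed field $\cU$, whose choice is immaterial by model completeness. Other $\delta$-fields are small compared with $\cU$ and are regarded as subfields of it. ``Closed'' means closed over $\cF$ unless we say otherwise. (An $\cF$-definable set that is closed over $\cU$ is closed over $\cF$.) By the Ritt--Raudenbush basis theorem \cite{Kol73}, the Kolchin topology is Noetherian, both over $\cF$ and over $\cU$. In particular, every closed set is a finite union of closures of points.

We write $a\spec b$, and call $b$ a \emph{specialization} of $a$, if $b\in\overline{\{a\}}$. For affine tuples this says that $a\mapsto b$ defines a homomorphism $\cF\{a\}\to\cU$. For $p\in\Pn{n}$ with $p_i\neq0$, let $p/p_i$ be the tuple $(p_0/p_i,\dots,p_n/p_i)$. Because the charts are open, for any $q\in\Pn{n}$ with $q_i\ne0$ we have
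\begin{equation}\label{chart}
(p,a)\spec(q,b)\iff p_i\neq0\ \text{ and }\ (p/p_i,a)\spec(q/q_i,b).
\end{equation}

\begin{defn}
Let $R$ be a $\delta$-subring of a $\delta$-field $K$ and $f:R\to\cU$ a homomorphism with kernel $\m$. The triple $(R,f,\m)$ is a \emph{$K$-maximal $\delta$-ring} if $f$ extends to no larger $\delta$-subring of $K$. For $V\subseteq\Pn{n}$, let $V(R)$ be the set of $p\in V$ such that, for some $i$ with $p_i\neq0$, all entries of $p/p_i$ lie in $R$.
\end{defn}

\noindent Allowing arbitrary target fields, as in \cite{Sim}, changes nothing: a small extension of the fraction field of $f(R)$ embeds in $\cU$ over that field.

The proof of Theorem \ref{main} uses nothing further. For its consequences we need three more facts. The first is due to Blum \cite{Blum}, and we include its proof.

\begin{lem}\label{blum}
A $K$-maximal $\delta$-ring $R$ is local with maximal ideal $\m$. If $A$ is a $\delta$-ring with $R\subseteq A\subseteq K$ and $1\notin\m A$, then $A=R$.
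\end{lem}

\begin{proof}
The map $f$ extends to the $\delta$-ring $R_\m$, so $R_\m=R$. The proper $\delta$-ideal $\m A$ lies in a maximal $\delta$-ideal $\mathfrak p$ of $A$, which is prime because $\mathbb{Q}\subseteq A$. Now $\mathfrak p\cap R=\m$, so an embedding of $A/\mathfrak p$ in $\cU$ over $R/\m\cong f(R)$ extends $f$ to $A$.
\end{proof}

The second is Chevalley's theorem \cite[Theorem 3.1.1]{EP}: any ring $B$ with $R\subseteq B\subseteq K$ and $1\notin\m B$ lies in a valuation ring $\cO$ of $K$ that \emph{dominates} $R$, meaning that $R\subseteq\cO$ and the maximal ideal of $\cO$ contains $\m$. For such an $\cO$, Lemma \ref{blum} says:
\begin{equation}\label{trap}
\text{a $\delta$-ring $A$ with $R\subseteq A\subseteq\cO$ is equal to $R$.}
\end{equation}

The third is a theorem of Morrison, on which \cite{Sim} also relies. We use it only for the nonlinear examples of Section 4.

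\begin{thm}[{\cite[Corollary 3.2]{Mor79}}]\label{morrison}
A $K$-maximal $\delta$-ring is integrally closed in $K$.
\end{thm}

\section{Valuative criteria}

We begin with the classical description of closed maps by specializations.

\begin{lem}\label{lift}
A $\delta$-variety $V\subseteq\Pn{n}$ is $\delta$-complete if and only if, for every $p\in V$ and every specialization $a\spec b$ of affine tuples, there is $q\in V$ with $(p,a)\spec(q,b)$.
\end{lem}

\begin{proof}
The projection of $\overline{\{(p,a)\}}$ contains $a$ and lies in $\overline{\{a\}}$. It is therefore closed exactly when it equals $\overline{\{a\}}$, which is the stated condition. Every closed subset of $V\times\An{m}$ is a finite union of sets $\overline{\{(p,a)\}}$.
\end{proof}

\begin{thm}[{Simmons \cite[Theorem 3.1]{Sim}}]\label{main}
A $\delta$-variety $V\subseteq\Pn{n}$ is $\delta$-complete if and only if $V(K)=V(R)$ for every $\delta$-field $K$ and every $K$-maximal $\delta$-ring $(R,f,\m)$.
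\end{thm}

\begin{proof}
Suppose $V$ is $\delta$-complete, and let $p\in V(K)$. For each finite tuple $a$ from $R$, put
\[
Q_a=\{q\in V\mid (p,a)\spec(q,f(a))\}.
\]
This set is non-empty by Lemma \ref{lift}. It is closed over $\cU$, being a fiber of $\overline{\{(p,a)\}}$. Since $Q_{(a,b)}\subseteq Q_a\cap Q_b$, a minimal one among these sets is contained in all the others, and by the Noetherian property there is a minimal one. So some point $q$ lies in every $Q_a$. Choose $i$ with $q_i\neq0$. By \eqref{chart}, $p_i\neq0$ and $p/p_i\mapsto q/q_i$ extends $f$ to $R\{p/p_i\}$. Maximality gives $p\in V(R)$.

Conversely, assume the condition, and let $p\in V$ and $a\spec b$. Take a $\delta$-field $K$ containing the coordinates of $p$ and $a$. By Zorn's lemma, the homomorphism on $\cF\{a\}$ sending $a$ to $b$ extends to a $K$-maximal $(R,f,\m)$. By assumption some $p/p_i$ has its entries in $R$. Then $f(p/p_i)$ has $i$-th entry $1$, so it represents a point $q$, and $(p,a)\spec(q,b)$. Lemma \ref{lift} applies.
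\end{proof}

The use of Zorn's lemma in the second paragraph is as in \cite{Pong,Sim}. We may take $K$ differentially closed there, so it suffices to test such fields. For $V\subseteq\Pn{1}$ the theorem says that $V$ is $\delta$-complete exactly when $(x:1)\in V(K)$ always implies $x\in R$ or $1/x\in R$.

The other two forms of the criterion \cite[Theorems 3.3 and 3.4]{Sim} follow quickly. Choose a non-empty $I\subseteq\{0,\dots,n\}$ and, for each $i\in I$, an index $j_i\ne i$ and finitely many $\delta$-monomials $t_{ik}$. Call $W\subseteq V\times\An{m}$ a \emph{test set} if it is cut out by
\[
x_j=0\quad(j\notin I),\qquad x_i^{r_i}\Big(\sum_k y_{ik}\,t_{ik}(x_{j_i}/x_i)-1\Big)=0\quad(i\in I),
\]
where $r_i\geq1$ clears the denominators. Let $J$ be the $\delta$-ideal generated by these equations and those of $V$. Its \emph{elimination ideal} $\hat J$ consists of the $g\in\cF\{\bar y\}$ such that $x_i^eg\in J$ for some $e$ and all $0\le i\le n$.

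\begin{cor}
The following are equivalent:
\begin{enumerate}
\item $V$ is $\delta$-complete;
\item $\bar0\notin\overline{\pi(W)}$ for every test set $W$;
\item for every test set, $\hat J$ has a member with non-zero constant term.
\end{enumerate}
\end{cor}

\begin{proof}
At $\bar y=\bar0$ the equations force every $x_i$ to vanish. So $\bar0\notin\pi(W)$, and (1) implies (2). If (1) fails, take $p\in V(K)\setminus V(R)$ and let $I=\{i\mid p_i\neq0\}$. For each $i\in I$ some $p_{j_i}/p_i$ is outside $R$, and Lemma \ref{blum} gives a relation $1=\sum_k a_{ik}t_{ik}(p_{j_i}/p_i)$ with $a_{ik}\in\m$. Thus $(p,a)$ lies in a test set and $a\spec f(a)=\bar0$, so (2) fails.

Members of $\hat J$ vanish on $\pi(W)$. If $g$ vanishes on $\pi(W)$, then each $x_ig$ vanishes at all affine zeros of $J$, so a power of $g$ lies in $\hat J$ by the differential Nullstellensatz \cite{Kol73}. Hence (2) and (3) are equivalent.
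\end{proof}

\section{Examples of $\delta$-completeness}

We say that a projective $\delta$-variety has \emph{order at most $d$} if each of its points generates a $\delta$-field of transcendence degree at most $d$ over $\cF$.

\begin{thm}\label{examples}
Every projective $\delta$-variety of order at most one is $\delta$-complete. The projective closure in $\Pn{1}$ of each of the following is $\delta$-complete:
\begin{enumerate}
\item a non-trivial linear differential equation in one variable;
\item $P(x^{(n)})=0$, where $P\in\cF[X]$ is non-constant;
\item $x^{(n)}=P(x^{(n-1)})$, where $P\in\cF[X]$;
\item $P(x,x')=0$, where $P\in\cF[X,Y]$ is non-zero;
\item $xx''=x'$.
\end{enumerate}
\end{thm}

This contains the whole list in \cite[Section 4]{Sim}, where (4) is obtained for the equations $Q(x)x'=P(x)$ and $(x')^n=x+\alpha$. We have not found the general statement about order one in the literature.

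Fix a $K$-maximal $\delta$-ring $(R,f,\m)$. The theorem will follow from three propositions. The first is a form of \cite[Proposition 4]{Mor78}, which we prove by imitating the valuation-theoretic proof that projective space is complete.

\begin{prop}\label{linear}
Let $x\in K$ and $M=R+Rx+\dots+Rx^{(k)}$. If $x^{(k+1)}\in M$, then $x\in R$ or $1/x\in R$.
\end{prop}

\begin{proof}
Note that $\delta M\subseteq M$. Take a valuation ring $\cO$ dominating $R$, and let $y$ have least value among $1,x,\dots,x^{(k)}$. Then $M/y\subseteq\cO$. The identity
\[
(z/y)'=z'/y-(z/y)(y'/y)\qquad(z\in M)
\]
shows that $R[M/y]$ is a $\delta$-ring, so $M/y\subseteq R$ by \eqref{trap}. The same identity now shows that $\{z\in M\mid z/y\in\m\}$ is closed under $\delta$. This set does not contain $y$, so it cannot contain both $1$ and $x$. Hence one of $1/y$ and $x/y$ is a unit of $R$, and we divide the other by it.
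\end{proof}

The next proof begins with Seidenberg's ``$u,u^{-1}$ lemma'' \cite[Theorem 67]{Kap}, whose short proof we repeat.

\begin{prop}\label{orderone}
If $E\subseteq K$ is a $\delta$-field of transcendence degree at most one over $\cF$, then $R\cap E$ is a valuation ring of $E$.
\end{prop}

\begin{proof}
Suppose $x\in E$ and $x,1/x\notin R$. We claim that no polynomial in $R[X]\setminus\m[X]$ vanishes at $x$. Otherwise take one of least degree, $G=a_dX^d+\dots+a_0$; here $d\geq1$. The element $a_dx$ is integral over $R$, so it lies in $R$ by Theorem \ref{morrison}. Neither $a_d$ nor $a_dx$ is a unit, since $x,1/x\notin R$. So both lie in $\m$. Replacing $a_dX^d$ by $(a_dx)X^{d-1}$ lowers the degree of $G$ without changing $G(x)$ or $G$ modulo $\m$. This proves the claim.

It follows that $x$ is transcendental over $\cF$. It also follows that $1\notin\m R[\cF(x)]$: otherwise clearing denominators gives $g(x)=h(x)$ with $0\neq g\in\cF[X]$ and $h\in\m[X]$, and $g-h$ contradicts the claim. So some valuation ring $\cO$ dominating $R$ contains $\cF(x)$. As $E$ is algebraic over $\cF(x)$, it lies in $\cO$ too. By \eqref{trap}, the $\delta$-ring $R[E]$ equals $R$, contrary to $x\notin R$.
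\end{proof}

The third proposition replaces Propositions 4.1 and 4.2 of \cite{Sim}. The derivation $(x/x')\delta$ is taken from Simmons's argument. Our simplification is to fix a valuation ring first and then apply one polynomial in that derivation.

\begin{prop}\label{poizat}
If $x\in K$ satisfies $xx''=x'$, then $x\in R$ or $1/x\in R$.
\end{prop}

\begin{proof}
Suppose $x\notin R$, and put $u=1/x$ and $w=x'/x$. Then $u'=-uw$ and $w'=uw-w^2$, so $R[u,w]$ is a $\delta$-ring. By Lemma \ref{blum} it is enough to show that $1\notin\m R[u,w]$.

A relation $1\in\m R[u]$ would make $x$ integral over $R$, against Theorem \ref{morrison}. So some valuation ring $\cO$ dominating $R$ contains $u$. If $w\in\cO$ we are done, so assume $1/w\in\cO$.

Let $M_j$ be the additive group generated by the elements $cu^iw^l$ with $c\in\m$, $i\geq0$ and $l\in\mathbb{Z}$, $l\leq j$. Then $\m R[u,w]\subseteq\bigcup_j M_j$, and $1\notin M_0$ because $M_0$ lies in the maximal ideal of $\cO$. The derivation $D=w^{-1}\delta$ satisfies
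\[
(D+i+l)(cu^iw^l)=(c'+lcu)\,u^iw^{l-1}\in M_{l-1},
\]
and so preserves every $M_j$. Suppose $1\in M_j$, with $j\geq1$ least, and write
\[
1=\sum_{i=0}^r c_iu^iw^j+g,\qquad c_i\in\m,\quad g\in M_{j-1}.
\]
The operator $\prod_{i=0}^r(D+i+j)$ sends the right side into $M_{j-1}$ and the left side to a positive integer. Dividing by that integer gives $1\in M_{j-1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
We apply Theorem \ref{main}. If $V$ has order at most one and $p\in V(K)$, then $p$ has coordinates in a field $E$ as in Proposition \ref{orderone}. Dividing by a coordinate of least value for $R\cap E$ shows that $p\in V(R)$. This proves the first assertion. It also proves (4), because a solution transcendental over $\cF$ has $x'$ algebraic over $\cF(x)$, which makes $\cF(x,x')$ a $\delta$-field.

In the other cases the finite points of the closure satisfy the given equation, and we must show $x\in R$ or $1/x\in R$ for each solution $x\in K$. Proposition \ref{poizat} gives (5). Proposition \ref{linear} gives (1), and also (2), where $x^{(n)}\in\cF$. It covers (3) when $\deg P\leq1$.

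Finally, consider (3) with $d=\deg P\geq2$, and put $y=x^{(n-1)}$, so that $y'=P(y)$. If $y\notin R$, then $u=1/y$ lies in $\m$ by Proposition \ref{orderone} applied to $\cF(y)$. But then
\[
-u^{d-2}u'=u^dP(1/u)
\]
equates an element of $\m$ with a unit. So $y\in R$. Hence $x^{(n)}\in R$, and Proposition \ref{linear} applies again.
\end{proof}

\section{Incomplete differential varieties of finite rank}

Theorem \ref{examples} does not extend to all varieties of order two. The following examples, and the first integral $h$ that explains them, are due to Simmons \cite[Proposition 5.1]{Sim}. With Lemma \ref{lift} there is no need to compute the image of a projection.

\begin{prop}
For $n\geq2$, the projective closure $V$ of $x''=x^n$ is not $\delta$-complete.
\end{prop}

\begin{proof}
Choose a solution $x$ with $x,x'$ algebraically independent over $\cF$. One is obtained by putting $X'=Y$ and $Y'=X^n$ in $\cF(X,Y)$. The element
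\[
h(x)=2x^{n+1}-(n+1)(x')^2
\]
has derivative $0$ and is transcendental over $\cF$. So $y=1/h(x)$ is a transcendental constant, and $y\spec0$. If $V$ were $\delta$-complete, Lemma \ref{lift} would give $q\in V$ with $(x,y)\spec(q,0)$. By the appendix, $q$ is a finite point. The relation $y\,h(x)=1$ then specializes to $0=1$.
\end{proof}

\section{Appendix}

\begin{prop}
For $n\geq2$, the projective closure of $x''=x^n$ does not contain the point at infinity.
\end{prop}

\begin{proof}
It suffices to find a $\delta$-polynomial equation that holds for $u=1/x$ whenever $x$ is a non-zero solution, but fails at $u=0$. Substitution gives
\[
u^{n-3}\big(2(u')^2-uu''\big)=1,
\]
which serves for $n\geq3$. For $n=2$ it reads $2(u')^2=u(1+u'')$, and differentiating gives $uu'''=u'(3u''-1)$. Multiply the latter equation by $2u'$, substitute the former, and cancel $u$:
\[
2u'u'''=(1+u'')(3u''-1).
\]
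At $u=0$ this says $0=-1$.
\end{proof}

The last equation is the one found by computer in the appendix of \cite{Sim}.

\end{document}
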